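\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\def\IC{\mathbb{C}}\def\IQ{\mathbb{Q}}\def\IZ{\mathbb{Z}}\def\IG{\mathbb{G}}
\def\OO{\mathcal{O}}\def\BB{\mathcal{B}}\def\EE{\mathcal{E}}\def\MM{\mathcal{M}}
\def\del{\partial}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\gr}{gr}
\newcommand{\red}{/\!\!/\!\!/}
\newcommand{\vac}{|0\rangle}

\title[Inverse Hamiltonian reduction over Kac--Moody slices]{Inverse Hamiltonian reduction and free-field realizations over Kac--Moody affine Grassmannian slices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
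\begin{abstract}
Beem, Meneghelli and Rastelli proposed that the vertex algebra of a four-dimensional superconformal field theory can be realized by a lisse vertex algebra and one chiral boson for each dimension of the Higgs branch. We construct such a realization for every simple, strongly finitely generated, positively graded vertex superalgebra whose associated variety is the Coulomb branch of a framed quiver without loops. No presentation of the algebra is needed and no completion is taken. The proof rests on a general inverse Hamiltonian reduction theorem whose hypothesis concerns only the reduced associated variety.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A vertex algebra $V$ determines an affine Poisson variety $X_V$, its associated variety. If $V$ comes from a four-dimensional $\mathcal N=2$ superconformal field theory, then $X_V$ is expected to be the Higgs branch \cite{BR}. Beem, Meneghelli and Rastelli \cite{BMR} proposed that such a $V$ should embed in the product of $\dim X_V$ chiral bosons and a lisse ($C_2$-cofinite) vertex algebra, and that the embedding should quantize a Darboux chart of $X_V$.

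We prove this when $X_V$ is a Kac--Moody affine Grassmannian slice, that is, the Coulomb branch of a framed quiver without loops. The quiver may be of finite, affine or wild type. In physical terms, these are the Higgs branches with a loop-free unitary magnetic quiver that has a $U(1)$ node.

Let $\BB$ be the vertex algebra of one pair of chiral bosons. It is generated by $p$ and by the exponential polynomials $f(\varphi)$, and its only singular OPE is $p(z)f(\varphi)(w)\sim f'(\varphi)(w)/(z-w)$.

\begin{thm}\label{thm:main}
Let $V$ be a vertex superalgebra strongly generated by finitely many fields of positive rational weight. Suppose that $X_V$ is isomorphic, as a graded Poisson variety, to the Coulomb branch of a framed quiver without loops, with a monopole grading. Put $2d=\dim X_V$. Then there are a nonzero lisse vertex superalgebra $V_{\rm IR}$ and a homomorphism
\begin{equation}
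\Psi:V\longrightarrow \BB^{\otimes d}\otimes V_{\rm IR}~,
\end{equation}
which is injective if $V$ is simple. The map induced on $\OO(X_V)$ is restriction to an open subset $T^*\IG_m^d\subset X_V$ with coordinates $e^{\pm\varphi_k},p_k$.
\end{thm}

Monopole gradings are the standard grading and its twists by topological charges; see Section \ref{ssec:coulomb}. The tensor product is the algebraic one.

We remove one pair of bosons at a time. Call a function $e$ on a conical Poisson variety $X$ \emph{extremal} if some Hamiltonian twist of the grading is non-negative and has weight zero part $\IC[e]$. Write $X\red e$ for the Hamiltonian reduction by the flow of $e$ at $e=1$. The following theorem makes no reference to quivers. Its terms are made precise in Definitions \ref{dfn:ft} and \ref{dfn:extremal}.

\begin{thm}\label{thm:intro step}
Let $V$ be a conical vertex superalgebra of finite type, and let $e$ be an extremal function on $X_V$. Then there are a conical vertex superalgebra $V'$ of finite type, with $X_{V'}=X_V\red e$, and a homomorphism $V\to\BB\otimes V'$.
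\end{thm}

The difficulty is that $X_V$ does not see the generators of $V$ that are nilpotent in Zhu's $C_2$-algebra. These may have negative twisted weight, and then a lift of $e$ need not commute with itself. We show that the twisted weights are nevertheless bounded below. This allows us to invert $e$ in an ordinary vertex algebra, and it makes the construction of Darboux fields stop after finitely many corrections.

The second ingredient is a supply of extremal functions.

\begin{thm}\label{thm:intro quiver}
Let $\MM(v)$ be a conical Coulomb branch of a framed quiver without loops, other than a point. There is a vertex $i$ whose simple monopole operator $e_i$ is extremal, and $\MM(v)\red e_i\cong\MM(v-\alpha_i)$.
\end{thm}

Theorem \ref{thm:main} has two limitations. It does not cover Higgs branches outside the stated class. Also, $\BB$ contains $\varphi^ke^{s\varphi}$ for all $k\ge0$ and $s\in\IC$, and we do not prove that the fields $e^{s\varphi}$ with rational $s$ always suffice; see Remark \ref{rem:lattice}.

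\subsection{Relation to other work}

Inverse Hamiltonian reduction goes back to Semikhatov \cite{Se} and Adamovi\'c \cite{Ad}, and Fehily \cite{Fe} obtained it for hook-type W-algebras. Our starting point is the theorem of Butson and Nair \cite{BN}. It treats all W-algebras of type A, $\hbar$-adically and at generic level, by viewing them as strict chiral quantizations of slices. We keep their strategy of localizing on a Darboux chart and then using rigidity. Here, however, the variety is singular and of any symmetric Kac--Moody type, the quantization need not be strict, and there is no parameter $\hbar$. They identify the smaller algebra as a W-algebra, whereas we obtain it as an explicit subquotient of a localization of $V$.

Realizations of the kind proposed in \cite{BMR} have been found one family at a time. The families include rank-one theories \cite{BMR,BDMMR}, rank-two instanton theories \cite{BMPR}, class $\mathcal S$ of type $A_1$ and chiral universal centralizers \cite{BeN,Fu}, and algebras attached to hypertoric varieties and Hilbert schemes \cite{Ku,AFM,AKM}. Those arguments use explicit OPEs or a BRST construction of the algebra.

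In finite type, the reduction from $\MM(v)$ to $\MM(v-\alpha_i)$ is due to Kamnitzer, Pham and Weekes \cite{KPW}. We include a short proof in the generality that we need. It corresponds to the decay of magnetic quivers in \cite{BSZ}. Our Poincar\'e lemma uses the complexes of \cite{BKV}, and its use for a Darboux theorem is in the spirit of \cite{Ge}. The localization of Appendix \ref{app} adapts the polynomial interpolation used for modules by Mathieu \cite{Ma}. Step 3 of Proposition \ref{prop:vertex} is close to the analysis of the fundamental region in \cite[\S8]{CB}.

\section{Preliminaries}

\subsection{Vertex algebras and associated varieties}

All vertex algebras are superalgebras over $\IC$. A \emph{weight grading} is a $\IQ$-grading with $\wt(a_{(n)}b)=\wt a+\wt b-n-1$. We write $[a_\lambda b]=\sum_{n\ge0}\lambda^na_{(n)}b/n!$.

Let $F^qV$ be the span of the vectors $a^1_{(-n_1-1)}\cdots a^r_{(-n_r-1)}\vac$ with $n_j\ge0$ and $\sum n_j\ge q$. We use the following results of Li \cite{Li}. The space $F^1V$ is spanned by the products $a_{(-2)}b$, and
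\begin{equation}\label{eq:Li}
(F^q)_{(n)}F^r\subset F^{q+r-n-1}\quad(n\in\IZ)~,\qquad (F^q)_{(n)}F^r\subset F^{q+r-n}\quad(n\ge0)~.
\end{equation}
The associated graded $\gr V$ is a vertex Poisson algebra, generated as a differential algebra by $R_V=V/F^1V$. We filter $V[\lambda]$ by giving $\lambda$ degree one, so that $[F^q{}_\lambda F^r]\subset F^{q+r}(V[\lambda])$. The intersection $F^\infty V$ of all the $F^qV$ is an ideal, and dividing by it does not change $\gr V$.

The associated variety is defined by $\OO(X_V)=R_V/\mathfrak n$, where $\mathfrak n$ is the ideal of nilpotent elements. Its Poisson bracket comes from the even part of $R_V$. We call $V$ \emph{lisse} if $\dim R_V<\infty$.

\begin{dfn}\label{dfn:ft}
A weight graded vertex algebra $V$ is of \emph{finite type} if $F^\infty V=0$ and $R_V$ is finitely generated. A graded affine variety $X$ is \emph{conical} if $\OO(X)$ has non-negative weights and weight zero part $\IC$. We call $V$ conical if $X_V$ is.
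\end{dfn}

An algebra strongly generated by finitely many fields of positive weight is conical and of finite type. The definition also allows vectors of negative weight, which may appear during our induction.

\begin{lem}\label{lem:bound}
Let $V$ be of finite type, and suppose that $\OO(X_V)$ has non-negative weights. There is a constant $q_0$ such that $F^qV_\Delta=0$ whenever $q>2\Delta+q_0$. In particular the weights of $V$ are bounded below. If $V$ is conical, every $V_\Delta$ is finite dimensional.
\end{lem}
\begin{proof}
Choose finitely many homogeneous generators $x$ of $R_V$. Then $\gr V$ is spanned by monomials in the variables $\del^kx$, of degree $k$ and weight $\wt x+k$. Only finitely many variables have weight less than half their degree. For these $\wt x<0$, so $x$ is nilpotent. In characteristic zero the derivatives of a nilpotent element are nilpotent. These variables therefore contribute a bounded amount to the weight and degree of any nonzero monomial. Hence $\gr^qV_\Delta=0$ for $q>2\Delta+q_0$, and the first claim follows from $F^\infty V=0$.

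In the conical case, each generator can be taken nilpotent or of positive weight. There are then finitely many nonzero monomials of each weight.
\end{proof}

\subsection{Chiral bosons}

Let $\EE$ be the algebra of functions of $\varphi$ spanned by the $\varphi^ke^{s\varphi}$, with $k\ge0$ and $s\in\IC$. Let $\BB$ be the $\beta\gamma$-system with $\gamma=\varphi$, $\beta=p$ and coefficients in $\EE$, as in \cite{MSV}. Thus
\[
\BB=\IC[p_{(-1)},p_{(-2)},\dots]\otimes\EE_\infty~,\qquad \EE_\infty=\EE[\varphi_1,\varphi_2,\dots]~,\qquad \varphi_n=\del^n\varphi/n!~.
\]
The subalgebra $\EE_\infty$ is commutative, $[p_\lambda p]=0$, and $p_{(n)}$ acts on $\EE_\infty$ as $\del/\del\varphi_n$ for $n\ge0$. We have $R_\BB=\EE[p]$. The fields $p$ and $e^{\pm\varphi}$ generate the usual half-lattice algebra.

\subsection{Kac--Moody affine Grassmannian slices}\label{ssec:coulomb}

We encode the framing of a quiver by arrows leaving an extra vertex $\infty$. So fix a finite quiver without loops on the vertex set $I\sqcup\{\infty\}$, and a dimension vector $v$ with $v_\infty=1$. Vertices of dimension zero are discarded. Let $k_{jl}$ be the number of arrows between $j$ and $l$, in either direction. Define a symmetric form on the coordinate vectors by $(\alpha_j,\alpha_j)=2$ and $(\alpha_j,\alpha_l)=-k_{jl}$ for $j\ne l$. For an integral vector $0\le a\le v$ put
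\[
D(a)=-(a,v-a)~.
\]

Let $S$ be a set with $v_j$ elements of type $j$, and write $\infty$ also for the element of type $\infty$. For $s\ne\infty$ take variables $w_s,u_s$ with $\{w_s,u_s\}=u_s$ and all other brackets zero. Put $w_\infty=0$ and $u_\infty=\prod_{s\neq\infty}u_s^{-1}$. Let $\kappa(s,s')$ be $-1$ if $s$ and $s'$ have the same type, and otherwise the number of arrows from the type of $s$ to the type of $s'$. The \emph{monopole operators} are
\[
M_a(g)=\sum_{\Gamma}g_\Gamma\, m_\Gamma~,\qquad m_\Gamma=\prod_{s\in\Gamma}u_s\prod_{s\in\Gamma,\ s'\notin\Gamma}(w_s-w_{s'})^{\kappa(s,s')}~.
\]
Here $\Gamma\subset S$ runs over the subsets with $a_j$ elements of type $j$. The polynomial $g(w)$ is invariant under the stabilizer of one such subset in $\prod_j\mathfrak S_{v_j}$, and the $g_\Gamma$ are its translates.

\begin{thm}[\cite{BFN1,BFN2,We}; see also \cite{MW}]
The coordinate ring of the Coulomb branch $\MM(v)$ is the subalgebra of $\IC(w,u)$ generated by the $M_a(g)$, with the induced Poisson bracket. The dimension of $\MM(v)$ is $2\sum_{j\in I}v_j$.
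\end{thm}

This is the only fact about Coulomb branches that we use.

A \emph{monopole grading} gives each $w_s$ weight one, and each $u_s$ with $s\ne\infty$ a rational weight that depends only on its type. These gradings are indexed by the rational linear forms $\nu$ with $\nu(v)=0$, through
\begin{equation}\label{eq:monopole}
\wt_\nu M_a(g)=\deg g+\tfrac12\big(D(a)-\nu(a)\big)~.
\end{equation}
The standard grading is $\nu=0$. Let $p_j$ be the sum of the $w_s$ of type $j\in I$. The operator $\{p_j,\cdot\}$ is diagonalizable with integer eigenvalues. Any two monopole gradings differ by $\{h,\cdot\}$ for a rational combination $h$ of the $p_j$.

If some monopole grading is conical, then adding the weights of $M_a(1)$ and $M_{v-a}(1)$ gives
\begin{equation}\label{eq:conical}
D(a)\ge1\qquad\text{for all }0\le a\le v\text{ with }a\ne0,v~.
\end{equation}

\section{Inverse Hamiltonian reduction at an extremal function}

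\subsection{Extremal functions}

Let $X$ be a conical Poisson variety whose bracket has weight $-1$.

\begin{dfn}\label{dfn:extremal}
A nonzero homogeneous function $e$ of positive weight is \emph{extremal} if there is a function $h$ of weight one such that
\begin{enumerate}[(i)]
\item $\{h,\cdot\}$ is diagonalizable with rational eigenvalues;
\item the grading $\wt'=\wt-\{h,\cdot\}$ of $\OO(X)$ is non-negative, with weight zero part $\IC[e]$.
\end{enumerate}
A \emph{momentum} for $e$ is a function $p$, of weight one in both gradings, with $\{p,e\}=e$.
\end{dfn}

For example, $h/\wt e$ is a momentum. The derivation $\delta=e^{-1}\{\cdot,e\}$ of $\OO(X)[e^{-1}]$ lowers $\wt'$, so it is locally nilpotent. Since $\delta p=1$,
\begin{equation}\label{eq:slice}
\OO(X)[e^{-1}]=Z[p]~,\qquad Z=\ker\delta~.
\end{equation}
We define $X\red e$ as the reduced spectrum of $Z/(e-1)$. It is a Poisson variety, and it is conical for $\wt'$. This section proves the following form of Theorem \ref{thm:intro step}.

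\begin{thm}\label{thm:step}
Let $V$ be conical of finite type, and let $e$ be an extremal function on $X_V$ with momentum $p$. There are a conical vertex algebra $V'$ of finite type with $X_{V'}=X_V\red e$, and a homomorphism $\Psi:V\to\BB\otimes V'$. The induced map $\OO(X_V)\to\EE[p]\otimes\OO(X_{V'})$ extends to $Z[p]$. It sends $p$ to $p$, and it sends $f\in Z$ to $e^{s\varphi}\otimes f$ whenever $\{p,f\}=sf$.
\end{thm}

\subsection{The localized algebra}

Lift $h$ to an even vector $\tilde h\in V_1$. The derivation $\tilde h_{(0)}$ preserves the finite dimensional spaces $V_\Delta$. Its generalized eigenspaces therefore grade $V$ by $\IC$, additively for all products. Choose a $\IQ$-linear projection $\pi:\IC\to\IQ$. Give a vector of weight $\Delta$ and generalized eigenvalue $s$ the weight $\Delta-\pi(s)$. This is a weight grading of $V$ that lifts $\wt'$. For the rest of the section, ``weight'' means $\wt'$ and ``homogeneous'' refers to both gradings.

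By Lemma \ref{lem:bound} the weights of $V$ are bounded below. Lift $e$ to an even homogeneous vector, form the localization $V_e$ of Proposition \ref{prop:loc}, and put
\[
W=V_e/F^\infty V_e~,\qquad\text{so that}\qquad R_W=R_V[e^{-1}]~.
\]
Lemma \ref{lem:bound} applies to $W$, so its filtration is finite in each weight.

The algebra $R_W$ is generated by $e^{\pm1}$ and finitely many homogeneous elements, each nilpotent or of positive weight. So each weight space of $\gr W$ is a finitely generated $\IC[e^{\pm1}]$-module. Since $e$ has nonzero weight in the original grading, \emph{the homogeneous components of $W$ are finite dimensional}.

\begin{lem}\label{lem:momentum}
The momentum lifts to an even homogeneous $p\in R_W$ with $\{p,e\}=e$. Hence $R_W=Z_W[p]$, where $Z_W$ is the Poisson centralizer of $e$, and the reduced quotient of $Z_W$ is $Z$.
\end{lem}
\begin{proof}
The derivation $\delta=e^{-1}\{\cdot,e\}$ of $R_W$ lowers weights, so it is locally nilpotent. It preserves the nilpotent ideal $\mathfrak n$. On $\mathfrak n^k/\mathfrak n^{k+1}$ we have $[\delta,p]=1$, so $\delta$ has the right inverse $\sum_j(-1)^jp^{j+1}\delta^j/(j+1)!$. Thus $\delta\mathfrak n=\mathfrak n$, and any lift of $p$ can be corrected so that $\delta p=1$. The remaining claims follow as in \eqref{eq:slice}.
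\end{proof}

\subsection{A Poincar\'e lemma}

Let $M$ be a $\IC[\del]$-module with commuting operators $a_n$, $n\ge0$. Suppose that $a(\lambda)=\sum\lambda^na_n/n!$ maps $M$ to $M[\lambda]$ and satisfies $a(\lambda)\del=(\lambda+\del)a(\lambda)$. When $\del$ is substituted in a polynomial, it acts on the coefficients.

\begin{lem}\label{lem:poincare}
Suppose that $M\cong\IC[s_1,s_2,\dots]\otimes M_0$, with $a_n=\del/\del s_n$ for $n\ge1$. Let $P\in M[\lambda]$ satisfy
\begin{equation}\label{eq:cocycle}
P(\lambda)=-P(-\lambda-\del)~,\qquad a(\lambda)P(\mu)-a(\mu)P(\lambda)+a(-\lambda-\mu-\del)P(\lambda)=0~.
\end{equation}
Then $P(\lambda)=a(\lambda)u-a(-\lambda-\del)u$ for some $u\in M$.
\end{lem}
\begin{proof}
Let $\Omega^k$ be the space of skew-symmetric polynomials in $\lambda_1,\dots,\lambda_k$ with coefficients in $M$. Give it the differential
\[
(d\gamma)(\lambda_0,\dots,\lambda_k)=\sum_j(-1)^ja(\lambda_j)\gamma(\dots,\widehat{\lambda_j},\dots)~.
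\]
This is the Koszul complex of the $a_n$. It is the total complex of $a_0$ acting on the polynomial de Rham complex of $s_1,s_2,\dots$, so $H^k(\Omega)=0$ for $k\ge2$. The operator $\hat\del=\del+\sum\lambda_j$ commutes with $d$, and it is injective on $\Omega^k$ for $k\ge1$.

Put $\gamma=\frac12(P(\lambda)-P(\mu))$. The first equation of \eqref{eq:cocycle} says that $\gamma\equiv P(\lambda)$ modulo $\hat\del$. The second then says that $d\gamma=\hat\del\zeta$ for some $\zeta\in\Omega^3$. By injectivity $d\zeta=0$, so $\zeta=d\xi$. Then $\gamma-\hat\del\xi$ is closed, so it equals $d\eta$ for some $\eta\in M[\lambda]$. Modulo $\hat\del$ we have $\eta\equiv u:=\eta(-\del)$. Hence $P(\lambda)\equiv a(\lambda)u-a(\mu)u$, and we set $\mu=-\lambda-\del$.
\end{proof}

We verify the hypothesis by a standard fact about Heisenberg relations. Suppose $M$ is graded and bounded below, the $a_n$ commute, and $a_n$ lowers the grading by a positive amount that tends to infinity with $n$. If there are commuting operators $s_n$ with $[a_m,s_n]=\delta_{mn}$, then
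\begin{equation}\label{eq:SvN}
M=\IC[s_n]_n\otimes\bigcap_n\ker a_n~,\qquad a_n=\del/\del s_n~.
\end{equation}

\subsection{Darboux fields}

\begin{prop}\label{prop:darboux}
The elements $e,p\in R_W$ lift to even homogeneous vectors $e,J\in W$ with
\[
[e_\lambda e]=0~,\qquad [J_\lambda e]=e~,\qquad [J_\lambda J]=0~.
\]
\end{prop}
\begin{proof}
We begin with arbitrary even homogeneous lifts and correct them in three rounds. In each round the error has fixed weight and is pushed from $F^q(W[\lambda])$ into $F^{q+1}(W[\lambda])$, starting at $q=1$. By Lemma \ref{lem:bound} it vanishes after finitely many corrections. All operators involved are homogeneous, so each correction can be taken even, of the right weights and of degree $q$.

\emph{Round 1.} In $\gr W$ we have $\{e_\lambda e\}=0$. Put $s_n=\del^n(-pe^{-1})/n!$ for $n\ge0$. The commuting derivations $e_{(m)}$ lower weights by $m+1$ and satisfy $e_{(m)}s_n=\delta_{mn}$. So \eqref{eq:SvN} holds for $M=\gr W$ and $a_n=e_{(n)}$, with $n$ running over all $n\ge0$.

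Suppose that $[e_\lambda e]\in F^q(W[\lambda])$. Skew-symmetry and the Jacobi identity show that its symbol satisfies \eqref{eq:cocycle}. Take $u$ from Lemma \ref{lem:poincare}, lift it to $F^qW$, and replace $e$ by $e-u$. The new bracket lies in $F^{q+1}$, because $[u_\lambda u]\in F^{2q}$. We reach $[e_\lambda e]=0$.

\emph{Round 2.} Suppose that $[e_\lambda J]+e\in F^q(W[\lambda])$, with symbol $\eta$. The modes of $e$ now commute, so $a(\mu)\eta(\lambda)=a(\lambda)\eta(\mu)$. Thus $\eta$ is a closed polynomial one-form in $s_0,s_1,\dots$, and $\eta=a(\lambda)u$ for some $u$. Subtract a lift of $u$ from $J$. We reach $[e_\lambda J]=-e$, which is the same as $[J_\lambda e]=e$.

\emph{Round 3.} Consider the subalgebra
\[
C=\{x\in W\mid[e_\lambda x]=0\}~.
\]
The operator $e_{(-1)}$ is bijective on $\gr W$, hence on $W$. It commutes with the modes of all elements of $C$. So $e$ is an invertible central element of $C$, and $c=e^{-1}\del e\in C\cap F^1W$ is central in $C$. The Jacobi identity shows that $J_{(n)}C\subset C$ for $n\ge0$. It also gives
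\[
[e_\lambda[J_\mu J]]=-[e_{\lambda+\mu}J]-[J_\mu e]=0~,
\]
so $[J_\lambda J]\in C[\lambda]$. The Wick formula gives $[J_\lambda e^{-1}]=-e^{-1}$, and then
\begin{equation}\label{eq:Jc}
[J_\lambda c]=\lambda~.
\end{equation}

Let $M\subset\gr W$ be the associated graded of $C$ for the induced filtration. It is a differential subalgebra, stable under the commuting derivations $a_n=p_{(n)}$. By \eqref{eq:Jc}, the elements $s_n=\del^{n-1}c/n!$ with $n\ge1$ satisfy $a_ms_n=\delta_{mn}$. So Lemma \ref{lem:poincare} applies to $M$. As in Round 1, we reach $[J_\lambda J]=0$ by subtracting elements of $C\cap F^1W$ from $J$. This does not change $[J_\lambda e]$.
\end{proof}

\begin{lem}\label{lem:pbw}
We have $W=\IC[J_{(-1)},J_{(-2)},\dots]\otimes C$.
\end{lem}
\begin{proof}
By \eqref{eq:Jc}, $[c_{(m)},J_{(n)}]=m\delta_{m+n,0}$. So \eqref{eq:SvN} gives the claim with $C$ replaced by the joint kernel $\widetilde C$ of the $c_{(m)}$, $m\ge1$. Clearly $C\subset\widetilde C$.

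Let $0\ne x\in\widetilde C$, and let $z^my$ be the lowest term of the nonzero series $e(z)x$. The modes of $c$ and $e$ commute, so all coefficients of this series lie in $\widetilde C$. Comparing lowest terms in $\del_ze(z)x=c(z)e(z)x$ gives $my=c_{(0)}y$. By \eqref{eq:Li}, $c_{(0)}$ raises the filtration. It also preserves weights, so it is locally nilpotent. Hence $m=0$, which means that $x\in C$.
\end{proof}

\subsection{The homomorphism}

Divide $C$ by the ideal generated by $e-\vac$, and then by $F^\infty$. Call the result $V'$. It is graded by $\wt'$. Since $e$ is central in $C$, we have $R_{V'}=R_C/(e-1)$.

\begin{proof}[Proof of Theorem \ref{thm:step}]
The zero mode of $\varphi\otimes J\in\EE_\infty\otimes W$ restricts to the derivation
\[
\theta=\sum_{n\ge0}\varphi_n\otimes J_{(n)}
\]
of $\EE_\infty\otimes C$. The $J_{(n)}$ commute. Those with $n\ge1$ lower weights, and $J_{(0)}$ preserves the finite dimensional homogeneous components. So $\exp(\theta)(1\otimes x)$ is a well defined element of $\EE_\infty\otimes C$ for every $x\in C$.

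This assignment is a homomorphism. Indeed, replace $\theta$ by $\tau\theta$. Both sides of the required identity are then finite sums with coefficients entire in $(\tau,\varphi)$, and they have the same Taylor series in $\tau$ because $\theta$ is a derivation.

Projecting to $V'$ gives a homomorphism $\rho:C\to\EE_\infty\otimes V'$. As $p_{(n)}=\del/\del\varphi_n$, it satisfies
\begin{equation}\label{eq:rho}
p_{(n)}\rho(x)=\rho(J_{(n)}x)\qquad(n\ge0)~.
\end{equation}
By Lemma \ref{lem:pbw} we may define a linear map $\Psi:W\to\BB\otimes V'$ by
\[
\Psi\big(J_{(-n_1)}\cdots J_{(-n_r)}x\big)=p_{(-n_1)}\cdots p_{(-n_r)}\rho(x)\qquad(n_j\ge1,\ x\in C)~.
\]
By \eqref{eq:rho}, it intertwines $J_{(n)}$ with $p_{(n)}$ for all $n\in\IZ$. For $y\in C$ it intertwines $y_{(m)}$ with $\rho(y)_{(m)}$. This follows by induction on $r$ from \eqref{eq:rho} and the commutator formula
\[
[J_{(n)},y_{(m)}]=\sum_{j\ge0}\binom nj(J_{(j)}y)_{(n+m-j)}~.
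\]
Since $J$ and $C$ generate $W$, the map $\Psi$ is a homomorphism. We compose it with $V\to W$.

It remains to compute $R_{V'}$. The image of $R_C\to R_W$ lies in $Z_W$. By Lemma \ref{lem:pbw}, this image generates $R_W=Z_W[p]$ as a $\IC[p]$-module, so it equals $Z_W$. We obtain a surjection $R_{V'}\to Z_W/(e-1)$. Applying $\Psi$ and then setting $\varphi=p=0$ gives a left inverse. So $R_{V'}\cong Z_W/(e-1)$.

This algebra is finitely generated, since $Z_W\cong R_W/(p)$. Its reduced spectrum is $X_V\red e$ by Lemma \ref{lem:momentum}. Hence $V'$ is conical of finite type. The description of the induced map follows from $\Psi(J)=p$ and from $\rho(x)\equiv\exp(\varphi J_{(0)})x$ modulo $F^1$.
\end{proof}

\section{Extremal functions on Kac--Moody slices}

\subsection{Choosing a vertex}

By \eqref{eq:monopole}, extremality is a statement about the quadratic function $D$. Throughout, $a$ denotes an integral vector with $0\le a\le v$.

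\begin{prop}\label{prop:vertex}
Suppose that \eqref{eq:conical} holds and $I\ne\emptyset$. There are a vertex $i\in I$ and a rational linear form $\nu$ with $\nu(v)=0$ such that $D(a)\ge\nu(a)$ for all $a$, with equality exactly for $a\in\{0,\alpha_i,v\}$.
\end{prop}

We first record some identities. Put $N_j=\sum_lk_{jl}v_l$ and $b_j=N_j-2v_j=-(v,\alpha_j)$. Then
\begin{equation}\label{eq:shift}
D(a\pm\alpha_j)=D(a)\pm b_j\pm2(a,\alpha_j)+2~.
\end{equation}
In particular $D(\alpha_j)=b_j+2$, so $b_j\ge-1$. Put $x_j=a_j/v_j$. Counting edges with multiplicity,
\begin{equation}\label{eq:cut}
D(a)=K-2\sum_ja_j(v_j-a_j)~,\qquad K=\sum_{\text{edges }jl}K_{jl}~,
\end{equation}
where
\begin{equation}\label{eq:edge}
K_{jl}=a_j(v_l-a_l)+a_l(v_j-a_j)=v_jv_l\big[x_j(1-x_j)+x_l(1-x_l)+(x_j-x_l)^2\big]~.
\end{equation}
By \eqref{eq:conical} the underlying graph is connected.

\begin{proof}[Proof of Proposition \ref{prop:vertex}]
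We use induction on the number of vertices.

\emph{Step 1: cut vertices of dimension one.} Suppose that removing a vertex $m$ with $v_m=1$ disconnects the graph. Write the graph as a union of two smaller graphs meeting only in $m$, the second of which contains $\infty$. Then $D=D_1+D_2$ by \eqref{eq:cut}. Both pieces satisfy \eqref{eq:conical}, since a vector on one piece can be extended by $0$ or by $v$ on the other. Apply the induction hypothesis to the first piece, with $m$ in the role of $\infty$. The resulting $i$ and $\nu$ work for the whole graph. From now on we assume that no such $m$ exists.

\emph{Step 2: all $v_j=1$.} Take any $i\in I$ and put $\nu(a)=\sum_lk_{il}(a_i-a_l)$. Here $D(a)=\sum_{\text{edges}}|a_j-a_l|\ge\nu(a)$. The complement of $i$ is connected. So equality means that $a$ is constant away from $i$, with value at most $a_i$. This leaves $0,\alpha_i,v$. From now on we assume that some $v_j\ge2$.

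\emph{Step 3: some $b_j\le0$ with $j\in I$.} Choose $i\in I$ with $b=b_i$ minimal. Define $\nu(a)=\frac12(b+2)(a,\alpha_i)$ when $a_\infty=0$, and extend it by $\nu(v)=0$. Then $\nu(\alpha_i)=D(\alpha_i)$. Since $D(v-a)=D(a)$, it suffices to prove $D(a)>|\nu(a)|$ when $a_\infty=0$ and $a\ne0,\alpha_i$.

Put $n=(a,\alpha_i)$. We may assume $n\neq0$. If $n>0$ then $a_i>0$. If $n<0$ then $a_i<v_i$, because $a_i=v_i$ gives $n\ge-b\ge0$. Applying \eqref{eq:conical} and \eqref{eq:shift} to $a-\alpha_i$ or $a+\alpha_i$ respectively, we find
\[
D(a)\ge2n+b-1\quad(n>0)~,\qquad D(a)\ge2|n|-b-1\quad(n<0)~.
\]
Together with $D(a)\ge1$ this proves the claim, unless $b=0$, $|n|=1$ and $D(a)=1$. We now exclude that case, in which $b_j\ge0$ for all $j\in I$.

Let $\mathcal F$ be the set of $a$ with $a_\infty=0$ and $D(a)=1$. For $a\in\mathcal F$ the even number $(a,a)=1-\sum b_ja_j$ is at most $0$. Let $\beta$ be a minimal element of $\mathcal F$. By \eqref{eq:cut} and \eqref{eq:edge}, replacing each $x_j$ by $\min(x_j,1-x_j)$ does not increase $D$. So the coordinatewise minimum of $\beta$ and $v-\beta$ is $0$ or $\beta$.

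If it is $0$, then every $x_j$ is $0$ or $1$, and $D(\beta)=1$ exhibits a bridge between two vertices of dimension one. By Step 1 this bridge is the whole graph, contrary to Step 2.

Hence $2\beta\le v$. From $0<D(2\beta)=2+2(\beta,\beta)$ we get $(\beta,\beta)=0$, and so $(\beta,v)=-1$. For $j$ in the support of $\beta$ we have $\beta\ne\alpha_j$, and minimality gives
\[
2\le D(\beta-\alpha_j)=3-b_j-2(\beta,\alpha_j)~.
\]
Thus $(\beta,\alpha_j)\le0$, and $(\beta,\beta)=0$ forces $(\beta,\alpha_j)=0$ on the support. Now $(\beta,v)=-1$ says that exactly one vertex outside the support is adjacent to it, and that this vertex has dimension one. By Step 1 it is the only vertex outside the support. So the support is $I$, and for $a\in\IZ^I$ we have
\[
(a,a)=\sum_{\text{edges }jl\text{ in }I}\beta_j\beta_l\,(a_j/\beta_j-a_l/\beta_l)^2\ge0~.
\]
Every $a\in\mathcal F$ therefore lies in the radical of this semidefinite form, which contradicts $|n|=1$.

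\emph{Step 4: $b_j\ge1$ for all $j\in I$.} Among the vertices of dimension at least two, choose $i$ with $r=N_i/v_i$ minimal. Write $n=v_i$, $N=N_i=rn$ and $b=b_i=(r-2)n$. Put
\[
A=\sum_lk_{il}a_l~,\qquad y=a_i-A/r~,\qquad \nu(a)=(b+2)y~.
\]
Then $\nu(v)=0$ and $\nu(\alpha_i)=D(\alpha_i)$. We must show that $D(a)-by>2y$ when $y>0$ and $a\ne\alpha_i$.

Let $K'$ be the part of $K$ coming from the edges not at $i$, and put $Q=n\sum_lk_{il}v_l(x_i-x_l)^2$. We have $N_j\ge rv_j$ when $v_j\ge2$, and $x_j(1-x_j)=0$ when $v_j=1$. So \eqref{eq:edge} gives
\[
\tfrac2rK-2\sum_ja_j(v_j-a_j)\ge\tfrac2rQ~.
\]
Also $1-2/r=b/N$ and $K=Ny+2A(n-a_i)+K'$. Therefore
\begin{equation}\label{eq:key}
D(a)-by\ \ge\ \tfrac2rQ+\tfrac bN\big(2A(n-a_i)+K'\big)~,\qquad \tfrac2rQ\ge2y^2~,
\end{equation}
where the second inequality is Cauchy--Schwarz. There are three cases.

(a) \emph{Suppose $a_i<n$ and $y\ge1$.} Then \eqref{eq:key} gives the claim unless $y=1$, $A=0$ and $K'=0$. By connectedness these conditions force $a=\alpha_i$.

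(b) \emph{Suppose $a_i<n$ and $0<y<1$.} Then $a_i\ge1$, and by \eqref{eq:key} it suffices that
\[
b(a_i-y)(n-a_i)/n>y(1-y)~.
\]
If $a_i\ge2$, the left side exceeds $(n-2)/n\ge\frac13$, while the right side is at most $\frac14$. If $a_i=1$ and $b\ge2$, the left side is at least $1-y$. If $a_i=b=1$ we argue directly. Then $0<A<r<3$, so $A\in\{1,2\}$ and $\nu(a)=3-3A/r<3-A$. For $A=2$ we use $D(a)\ge1$. For $A=1$, \eqref{eq:shift} gives $D(a)=D(a-\alpha_i)+1\ge2$.

(c) \emph{Suppose $a_i=n$.} Put $\bar a=v-a$. Then $ry=\sum_lk_{il}\bar a_l$ and $Q=n\sum_lk_{il}\bar a_l^2/v_l$. By \eqref{eq:edge},
\[
K'\ge\sum_{l\ne i}(N_l-k_{il}n)\,\bar a_l(v_l-\bar a_l)/v_l~.
\]
By \eqref{eq:key} and $b\ge1$, it suffices that $Q+K'/2n>ry$. This follows if, for each neighbour $l$ of $i$ with $\bar a_l\ge1$, and with $k=k_{il}$,
\[
T:=k\Big(\frac{n\bar a_l}{v_l}-1\Big)+\frac{(N_l-kn)(v_l-\bar a_l)}{2nv_l}>0~.
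\]
At least one such $l$ exists because $y>0$. The inequality is clear if $v_l<n\bar a_l$.

Otherwise $t=v_l/n\ge1$. Then $v_l\ge2$, so $N_l\ge rv_l$. Also $kv_l\le N$, so $r\ge kt$. Together these give $N_l-kn\ge kn(t^2-1)$. If $v_l>n\bar a_l$, then $t>1$ and $v_l-\bar a_l\ge n$, so
\[
T\ge k\Big(\frac1t-1\Big)+\frac{k(t^2-1)}{2t}=\frac{k(t-1)^2}{2t}>0~.
\]
If $v_l=n\bar a_l$, then $T>0$ unless $N_l=kn$. That equality forces $t=1$ and $r=k$, so $i$ and $l$ have no neighbours except each other. Neither is $\infty$, which contradicts connectedness.
\end{proof}

\subsection{Reduction of the slice}

The next result completes the proof of Theorem \ref{thm:intro quiver}.

\begin{prop}\label{prop:reduction}
Give $\MM(v)$ a conical monopole grading, and let $i$ and $\nu$ be as in Proposition \ref{prop:vertex}. Then $e=M_{\alpha_i}(1)$ is extremal, with momentum $p_i$. The graded Poisson variety $\MM(v)\red e$ is isomorphic to $\MM(v-\alpha_i)$ with a monopole grading.
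\end{prop}
\begin{proof}
By \eqref{eq:monopole}, every homogeneous generator has non-negative $\wt_\nu$. Those of weight zero are the constants and the multiples of $e$. So $e$ is extremal with $\wt'=\wt_\nu$, and $\{p_i,e\}=e$.

Fix $o\in S$ of type $i$, and put $t=w_o$ and $S'=S\setminus\{o\}$. Define
\[
U=u_o\prod_{s\in S'}(t-w_s)^{\kappa(o,s)}~,\qquad u_s'=u_s(t-w_s)^{-\kappa(o,s)}\quad(s\in S',\ s\ne\infty)~.
\]
In the variables $t,U,w_s,u'_s$, the only nonzero brackets are $\{t,U\}=U$ and $\{w_s,u'_s\}=u'_s$. Use $w_s,u_s'$ to form the monomials $m'_\Gamma$, the monopole operators $M'_a(g)$ and the algebra $\OO'=\OO(\MM(v-\alpha_i))$. For $\Gamma\subset S'$, let $\epsilon$ be $1$ if $\infty\in\Gamma$ and $0$ otherwise. Substitution gives
\begin{equation}\label{eq:split}
m_{\Gamma\cup\{o\}}=U^{1-\epsilon}m'_\Gamma~,\qquad m_\Gamma=\pm\,U^{-\epsilon}m'_\Gamma\prod_{s\in\Gamma}(t-w_s)^{\kappa(s,o)+\kappa(o,s)}~,
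\end{equation}
with a sign that depends only on the dimension vector of $\Gamma$. Expansion at $t=\infty$ therefore embeds $\OO(\MM(v))$ in the Poisson algebra $\OO'[U^{\pm1}](\!(t^{-1})\!)$. We have
\[
e=U+O(t^{-2})~,\qquad p_i=t+O(1)~.
\]
In particular the embedding extends to $\OO(\MM(v))[e^{-1}]=Z[p_i]$.

Let $0\ne f\in Z$ have leading term $f_kt^k$. Then $0=\{e,f\}=-kUf_kt^{k-1}+O(t^{k-2})$, so $k=0$. Hence $f\mapsto f_0$ is an injective Poisson homomorphism $\sigma:Z\to\OO'[U^{\pm1}]$, and $\sigma(e)=U$. The leading coefficient of any element of $Z[p_i]$ lies in the image of $\sigma$.

We show that $\sigma$ is onto. The algebra $\OO'$ is generated by the nonzero $M'_a(g)$ in which $g$ is a monomial in the elementary symmetric functions of the blocks of variables. Here a block consists of the variables of one type inside $\Gamma$, or of one type outside $\Gamma$. Add one variable to the block of type $i$ inside $\Gamma$. In $g$, replace each elementary symmetric function of that block by the next higher one of the enlarged block. Then multiply by the $q$-th power of the sum of the enlarged block, and call the result $\tilde g$.

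Consider $M_{a+\alpha_i}(\tilde g)$. By \eqref{eq:split}, the subsets containing $o$ contribute a polynomial in $t$ of degree at least $q$, with leading coefficient $U^{1-\epsilon}M'_a(g)$. The other subsets contribute a series whose degree is bounded independently of $q$. Taking $q$ large shows that $M'_a(g)$ lies in the image of $\sigma$.

Thus $Z/(e-1)\cong\OO'$. For $\wt_\nu$, the element $U$ has weight zero and the weight of $u'_s$ depends only on its type. So the induced grading is a monopole grading.
\end{proof}

\section{Free-field realizations}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We prove the theorem for all conical $V$ of finite type with $X_V\cong\MM(v)$, carrying a monopole grading. We use induction on $d=\sum_{j\in I}v_j$.

If $d=0$, then $R_V$ is finitely generated with reduced quotient $\IC$. So it is finite dimensional and nonzero, and we take $V_{\rm IR}=V$.

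If $d>0$, Proposition \ref{prop:reduction} and Theorem \ref{thm:step} give a homomorphism $V\to\BB\otimes V'$. Here $V'$ is conical of finite type, and $X_{V'}\cong\MM(v-\alpha_i)$ with a monopole grading. Compose this with the homomorphism that the induction hypothesis gives for $V'$. The kernel is a proper ideal, so it vanishes if $V$ is simple.

The operator $\{p_i,\cdot\}$ is diagonalizable with integer eigenvalues, and $e$ has eigenvalue one. So $Z=Z^0[e^{\pm1}]$, where the zero eigenspace $Z^0$ maps isomorphically onto $\OO(X_{V'})$. By Theorem \ref{thm:step}, the induced map identifies $\OO(X_V)[e^{-1}]$ with $\IC[e^{\pm\varphi},p]\otimes\OO(X_{V'})$. Induction gives the open subset $T^*\IG_m^d$.
\end{proof}

\begin{rem}\label{rem:lattice}
The dependence on $\varphi$ enters only through $\exp(\varphi J_{(0)})$. If $J_{(0)}$ is semisimple with rational eigenvalues at each step, then each copy of $\BB$ may be replaced by the half-lattice algebra generated by $p$ and $e^{\pm\varphi/m}$, for some $m$. We have not shown that $J$ can always be chosen in this way.
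\end{rem}

\begin{rem}
At an admissible level, the associated varieties of $L_k(\mathfrak{sl}_N)$ and of its nonzero Drinfeld--Sokolov reductions are intersections of Slodowy slices with a nilpotent orbit closure \cite{Ar15}. These are affine Grassmannian slices of type A \cite{WWY,BFN2}, so Theorem \ref{thm:main} applies to them.

The chiral algebra of class $\mathcal S$ for $SL_N$ and a sphere with $b\ge3$ full punctures is simple, and its associated variety is a Moore--Tachikawa variety \cite{Ar18}. This variety is the Coulomb branch of a star-shaped quiver \cite[Theorem 5.1]{BFN3}, and the tip of any leg can serve as $\infty$. Granted the expected strong finite generation of this algebra, which we do not prove here, Theorem \ref{thm:main} applies with $d=b\binom N2+N-1$.
\end{rem}

\appendix
\section{Localization of vertex algebras}\label{app}

\begin{prop}\label{prop:loc}
Let $V$ have a weight grading that is bounded below. Let $e\in V$ be even of weight zero, and put $L=e_{(-1)}$. Then $V_e=\IC[L^{\pm1}]\otimes_{\IC[L]}V$ is a vertex algebra, the natural map $\iota:V\to V_e$ is a homomorphism, and $R_{V_e}=R_V[e^{-1}]$. Every weight grading of $V$ for which $e$ is homogeneous extends to $V_e$.
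\end{prop}

We do not assume that $e$ commutes with itself.

\begin{proof}
The commutator formula gives
\begin{equation}\label{eq:ad}
(\mathrm{ad}\,L)^j(x_{(k)})=\sum_{n_1,\dots,n_j\ge0}(-1)^{\sum n_l}\big(e_{(n_1)}\cdots e_{(n_j)}x\big)_{(k-j-\sum n_l)}~.
\end{equation}
Since $e_{(n)}$ lowers weights by $n+1$, the terms vanish once $j+\sum n_l$ exceeds a bound that depends only on $\wt x$. So $\mathrm{ad}\,L$ is nilpotent on every mode. It is also nilpotent on $\del$, because $[L,\del]=-e_{(-2)}$. For any such operator $T$ and any $a\ge0$,
\begin{equation}\label{eq:move}
TL^a=\sum_j(-1)^j\binom ajL^{a-j}(\mathrm{ad}\,L)^j(T)~.
\end{equation}

Call a sequence $(x_a)_{a\ge0}$ in $V$ \emph{admissible} if it is a finite sum $x_a=\sum_i\binom aiL^{a-i}z_i$. By \eqref{eq:move}, modes and $\del$ preserve admissible sequences. By skew-symmetry, so does $x\mapsto x_{(k)}y$ for fixed $y$. The sum in the skew-symmetry formula has a bounded number of terms here, because $L$ preserves weights. Now apply \eqref{eq:move} and \eqref{eq:ad} with $T=(L^ax)_{(k)}$. For $x,y\in V$ we obtain a finite sum
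\begin{equation}\label{eq:poly}
(L^ax)_{(k)}(L^by)=\sum_{i,j}\binom ai\binom bjL^{a+b-i-j}z_{ij}\qquad(a,b\ge0)~.
\end{equation}

Let $x,y\in V_e$, and write $L^{a_0}x=\iota x_0$ and $L^{b_0}y=\iota y_0$. By \eqref{eq:poly},
\[
P(a,b)=L^{-a-b}\,\iota\big((L^{a-a_0}x_0)_{(k)}(L^{b-b_0}y_0)\big)
\]
is a polynomial in $a,b$ with coefficients in $V_e$. Its values for large $a,b$ do not depend on the choices, so neither does $P$. Define $x_{(k)}y=P(0,0)$. Then $\iota$ respects the products, since \eqref{eq:poly} holds at $a=b=0$. Moreover
\[
(L^ax)_{(k)}(L^by)=L^{a+b}P(a,b)\qquad\text{for all }a,b\in\IZ~.
\]
The products are compatible with every weight grading for which $e$ is homogeneous. In particular $x_{(k)}y=0$ for large $k$.

Evaluate a Borcherds identity on $L^ax,L^by,L^cz$. It has a bounded number of terms, each equal to $L^{a+b+c}$ applied to a polynomial in $a,b,c$. It holds for large $a,b,c$, when the arguments lie in $\iota V$. So it holds at $a=b=c=0$. The vacuum axioms and the identity $e_{(-1)}=L$ on $V_e$ follow in the same way.

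Finally, let $F'=\IC[L^{\pm1}]\,\iota(F^1V)$, so that $V_e/F'=R_V[e^{-1}]$. For $k=-2$, the polynomial $P$ takes values in $F'$ at large arguments, hence everywhere. So $F^1V_e\subset F'$. Conversely, $L$ is surjective on $V_e$, so $e$ is a unit of $R_{V_e}$. Hence $L^ax\in F^1V_e$ implies $x\in F^1V_e$, and $F'\subset F^1V_e$.
\end{proof}

\end{document}
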